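# RIGID ANALYTIC FLATIFICATORS VIA A BASIS OF THE FIBRE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Schoutens' theorem that a map of quasi-compact rigid analytic varieties has a universal flatificator near each point of its target. Lift a Schauder basis of the fibre. Surjectivity of Banach space operators is an open condition, so the lifts generate over a small tube around the point. The coefficients of their relations then cut out the flatificator. No division theorem, dévissage or induction on dimension is needed. The Fibre Lemma follows from the same presentation.

## 0. INTRODUCTION

The purpose of this note is to reprove the main theorem of Schoutens [**16**, (3.7)] by elementary functional analysis. Throughout, $K$ is a field, complete for a non-trivial non-archimedean absolute value. It need not be algebraically closed.

A *flatificator* of $f\colon Y\to X$ at $x\in X$ is, near $x$, the largest subvariety through $x$ over which $f$ is flat. It is *universal* if its pull-backs have the same property for all base changes of $f$, at all points above $x$. Precise definitions are in **(2.1)**.

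**Theorem.** *Every point $x$ in the target of a map $f\colon Y\to X$ of quasi-compact rigid analytic varieties lies in an admissible affinoid $U$ such that $f^{-1}(U)\to U$ admits a universal flatificator at $x$.*

*Proof.* See **(2.4)**.

The proof in [**16**] constructs a presentation of $\mathcal O(Y)$ by induction on the number of variables, using Weierstrass preparation, filtrations of modules and analytically projective modules. It applies a separate theory of flatificators over local rings to this presentation. It then obtains universality by a further argument with translations of a disc.

We get the presentation in one step. Suppose that $X$ and $Y$ are affinoid, and let $g_1,\dots,g_r$ generate the ideal of $x$. The fibre over $x$ has equations $g_j=0$, and the part of $Y$ over the tube $|g_j|\le|\varepsilon|$ has equations $g_j=\varepsilon S_j$. That the lifts of a basis of the fibre generate over this tube follows from the surjectivity of an operator $u_0-\varepsilon w$, where $u_0$ is surjective. This holds for small $\varepsilon$. Existence and universality of the flatificator then follow together from one computation over Artinian rings.

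The presentation also yields the Fibre Lemma [**16**, (5.2)].

**Theorem.** *If a flatificator of $f$ at $x$ is blown up, then at every point above $x$ the fibre of the strict transform is a proper closed subvariety of the fibre of the base change of $f$.*

*Proof.* See **(3.3)**.

In [**16**, (5.3)] it is also asserted that the centre can be made nowhere dense when $X$ is reduced and $f$ is not flat at $x$. This needs a correction where $X$ has several branches. We prove a corrected statement in **(3.4)** and give a counterexample to the original one in **(3.5)**.

**0.1. Earlier work.** Two ideas used below are due to Hironaka [**7**], [**8**], and are also used in [**16**]. One is to define the flatificator by the coefficients of the relations in a presentation that is bijective on the fibre. The other is to prove the Fibre Lemma by dividing a relation by an equation of the exceptional divisor. Coefficient ideals also appear in Raynaud and Gruson [**13**].

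The closest precedent for our presentation is Hironaka's flatness criterion, in which a monomial basis of the fibre is lifted by means of his division theorem; see [**2**, §2]. The treatments in [**1**] and [**12**] use induction and Weierstrass preparation. The non-archimedean flattening theorems of [**5**] and [**6**] follow the method of Raynaud and Gruson.

The analytic devices we use are classical. Lifting bases of non-archimedean Banach spaces goes back at least to Serre [**17**]. Perturbation of operators underlies Douady's privileged neighbourhoods [**4**], and small tubes around a rigid point are used by Kisin [**9**]. Our contribution is the observation that these devices replace the division theorem here, so that an arbitrary basis of the fibre will do. We have not seen this in the literature.

*0.2. Remark.* As in the theorem of [**16**] stated above, points are rigid points. We make no claim about the extension to Berkovich points sketched in the appendix of [**16**]. The global flattening theorem later based on that extension was disproved by Lipshitz and Robinson [**10**].

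**0.3. Notation and Terminology.** Following [**16**], *quasi-compact* means separated and having a finite admissible affinoid covering. Inverse images and fibres carry their fibre product structure. Besides the basic language of rigid geometry, we use the following textbook facts.

**(A)** *Open mapping theorem* [**3**, 2.8.1]. If $u\colon E\to E'$ is a continuous linear surjection of Banach spaces, there is a $c>0$ such that every $v\in E'$ has a preimage of norm at most $c|v|$.

**(B)** *Existence of bases* [**3**, 2.8.2], [**14**, §10]. Let $k$ be a finite extension of $K$. A $k$-Banach space with a dense subspace of at most countable dimension is linearly homeomorphic to some $k^n$ or to the space of null sequences in $k$.

**(C)** *Affinoid algebras* [**3**, 3.7.3, 6.1.1, 7.3.2]. Finite modules over an affinoid algebra have a canonical Banach topology, for which submodules are closed and linear maps are continuous. If $D$ and $R$ are affinoid $C$-algebras and $R$ is finite over $C$, then $D\widehat\otimes_CR=D\otimes_CR$. The analytic local ring at a point is Noetherian and has the same completion as the algebraic one.

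**(D)** *Local flatness criterion* [**11**, Theorems 22.3 and 22.4]. For a local homomorphism $(P,\mathfrak n)\to Q$ of Noetherian local rings, flatness is equivalent to each of the following:

- the map of completions is flat;
- $Q/\mathfrak n^nQ$ is flat over $P/\mathfrak n^n$ for all $n\geq 1$;
- $\operatorname{Tor}_1^P(P/\mathfrak n,Q)=0$.

## 1. LIFTING A BASIS OF THE FIBRE

**1.1. Definition.** Let $I$ be a set and $E$ a Banach space. A family $(a_i)_{i\in I}$ in $E$ is *null* if for each $\delta>0$ only finitely many $a_i$ have norm greater than $\delta$. The null families form a Banach space $c_0(E)$ under the supremum norm. We omit $I$ from the notation, and call the $a_i$ the *coordinates* of the family.

**1.2. Lemma.** *Let $u\colon E\to E'$ be a continuous linear surjection of Banach spaces.*

(i) *Bounded families in $E'$ lift to bounded families in $E$, and null families lift to null families.*

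(ii) *If $w\colon E\to E'$ is continuous and linear, then $u-\varepsilon w$ is surjective for all sufficiently small $\varepsilon\in K$.*

*Proof.* Part (i) is immediate from (A). For (ii), take $c$ as in (A), and take $\varepsilon$ so small that $c\,|\varepsilon w(a)|\le|a|/2$ for all $a\in E$. Given $v_0\in E'$, choose successively $a_n\in E$ with $u(a_n)=v_n$ and $|a_n|\le c|v_n|$, and put $v_{n+1}=\varepsilon w(a_n)$. Then $|v_{n+1}|\le|v_n|/2$ and $(u-\varepsilon w)(a_n)=v_n-v_{n+1}$. Hence $\sum a_n$ converges to a preimage of $v_0$. ∎

**1.3. Lemma.** *If $M$ is a finite module over an affinoid algebra $C$, then $c_0(C)\otimes_CM=c_0(M)$.*

*Proof.* Choose an exact sequence $C^p\to C^q\to M\to0$. The image of the first map is closed. So by **(1.2.i)** the sequence $c_0(C)^p\to c_0(C)^q\to c_0(M)\to0$ is exact. ∎

**1.4. Proposition.** *Let $A\to B$ be a morphism of affinoid algebras, and let $x\in\operatorname{Sp}A$ have maximal ideal $\mathfrak m$ and residue field $k$. There are a bounded family $(e_i)_{i\in I}$ in $B$ and an affinoid subdomain $U=\operatorname{Sp}C$ containing $x$ such that, with $D=B\widehat\otimes_AC$, the $C$-linear map*
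$$\varphi\colon c_0(C)\to D,\qquad (a_i)\mapsto\sum_i a_ie_i,$$
*is surjective, and the induced map $c_0(k)\to D/\mathfrak mD=B/\mathfrak mB$ is bijective.*

*Proof.* The image of a polynomial ring over $k$ is dense in the $k$-affinoid algebra $B/\mathfrak mB$. So (B) gives a linear homeomorphism $c_0(k)\to B/\mathfrak mB$, for a suitable $I$. By **(1.2.i)**, the images of the unit vectors lift to a bounded family $(e_i)$ in $B$.

Let $\mathfrak m=(g_1,\dots,g_r)$. The continuous map
$$u\colon c_0(A)\oplus B^r\to B,\qquad (a,b)\mapsto\sum_ia_ie_i+\sum_jg_jb_j,$$
is surjective. Indeed, $c_0(A)$ maps onto $c_0(k)\cong B/\mathfrak mB$ by **(1.2.i)**, and $B^r$ maps onto $\mathfrak mB$.

Now take variables $S=(S_1,\dots,S_r)$, and for $\varepsilon\in K$ consider
$$u_\varepsilon\colon c_0(A\langle S\rangle)\oplus B\langle S\rangle^r\to B\langle S\rangle,\qquad (a,b)\mapsto\sum_ia_ie_i+\sum_j(g_j-\varepsilon S_j)b_j .$$
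Expanding in monomials $S^\nu$ identifies the source and target with the spaces of null families, indexed by $\nu\in\mathbb N^r$, in $c_0(A)\oplus B^r$ and in $B$. The map $u_0$ applies $u$ to each coefficient, so it is surjective by **(1.2.i)**. By **(1.2.ii)**, $u_\varepsilon$ is surjective for some $\varepsilon\neq0$.

For this $\varepsilon$, let $U$ be the Weierstrass domain $\{|g_1|\le|\varepsilon|,\dots,|g_r|\le|\varepsilon|\}$. It contains $x$, and
$$C=A\langle S\rangle/(g_j-\varepsilon S_j)_j,\qquad D=B\langle S\rangle/(g_j-\varepsilon S_j)_j .$$
Reducing $u_\varepsilon$ modulo the elements $g_j-\varepsilon S_j$ shows that $\varphi$ is surjective. Finally, $C/\mathfrak mC=k$ and $D/\mathfrak mD=B/\mathfrak mB$, and the map induced by $\varphi$ is the isomorphism we started with. ∎

**1.5. Definition.** In the situation of **(1.4)**, put $H=\ker\varphi$. The *coefficient ideal* $\mathfrak f\subset C$ is the ideal generated by all coordinates of all elements of $H$. Since $\varphi$ is injective on the fibre, these coordinates vanish at $x$. Thus $\mathfrak f\subset\mathfrak mC$.

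## 2. UNIVERSAL FLATIFICATORS

**2.1. Definition.** We recall the terminology of [**16**, (3.1)]. A map $f\colon Y\to X$ is *flat at* $x\in X$ if $\mathcal O_{X,x}\to\mathcal O_{Y,y}$ is flat for every $y\in f^{-1}(x)$. It is *flat* if this holds for all $x$. For locally closed subvarieties $V$ and $Z$ through $x$, we write $V\subset Z$ *at* $x$ if the ideal of $Z$ maps to zero in $\mathcal O_{V,x}$. Equivalently, the inclusion holds on some affinoid neighbourhood of $x$.

A locally closed subvariety $Z$ through $x$ is a *flatificator* of $f$ at $x$ if

(1) $f^{-1}(Z)\to Z$ is flat;

(2) $V\subset Z$ at $x$, whenever $V$ is a locally closed subvariety through $x$ such that $f^{-1}(V)\to V$ is flat at $x$.

Any two flatificators agree near $x$. We call $Z$ *universal* if, for every map $\pi\colon X'\to X$ and every $x'\in\pi^{-1}(x)$, the subvariety $\pi^{-1}(Z)$ is a flatificator of $Y\times_XX'\to X'$ at $x'$.

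**2.2. Lemma.** *A map $\operatorname{Sp}D'\to\operatorname{Sp}C'$ is flat at the point with maximal ideal $\mathfrak n\subset C'$ if and only if $D'/\mathfrak n^nD'$ is flat over $C'/\mathfrak n^n$ for all $n\ge1$.*

*Proof.* Let $\mathfrak q\subset D'$ be the maximal ideal of a point of the fibre. By (C) and (D), the map of analytic local rings at this point is flat if and only if $C'_{\mathfrak n}\to D'_{\mathfrak q}$ is flat. By (D) again, this means that $(D'/\mathfrak n^nD')_{\mathfrak q}$ is flat over $C'/\mathfrak n^n$ for all $n$. These $\mathfrak q$ give all the maximal ideals of $D'/\mathfrak n^nD'$, and flatness can be checked at maximal ideals. ∎

**2.3. Proposition.** *Let $f\colon Y=\operatorname{Sp}B\to X=\operatorname{Sp}A$ and $x\in X$, and let $U$ and $\mathfrak f$ be as in **(1.4)** and **(1.5)**. Let $\pi\colon X'\to U$ be any map, let $x'\in X'$, and let $f'\colon Y\times_XX'\to X'$ be the base change.*

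(i) *If $\mathfrak f\mathcal O_{X',x'}=0$, then $f'$ is flat at $x'$.*

(ii) *If $\pi(x')=x$ and $f'$ is flat at $x'$, then $\mathfrak f\mathcal O_{X',x'}=0$.*

*Proof.* We may assume that $X'=\operatorname{Sp}C'$. Then $Y\times_XX'=\operatorname{Sp}D'$ with $D'=D\widehat\otimes_CC'$. Let $\mathfrak n$ be the maximal ideal of $x'$, fix $n\geq1$, and put $R=C'/\mathfrak n^n$. This ring has finite dimension over $K$, so it is finite over $C$. By (C) and **(1.3)**,
$$D'/\mathfrak n^nD'=D\otimes_CR=L/N,\qquad L=c_0(R),$$
where $N$ is the $R$-submodule generated by the image of $H$. The module $L=c_0(K)\otimes_KR$ is free over $R$. By the definition of $\mathfrak f$, we have $N=0$ if and only if $\mathfrak fR=0$.

Under the hypothesis of (i), $N=0$ for every $n$. So $f'$ is flat at $x'$ by **(2.2)**.

Under the hypotheses of (ii), $L/N$ is flat over $R$ by **(2.2)**, and therefore $N\cap\mathfrak nL=\mathfrak nN$. Since $\mathfrak f\subset\mathfrak mC$ and $\pi(x')=x$, we also have $N\subset c_0(\mathfrak nR)=\mathfrak nL$. Hence
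$$N=\mathfrak nN=\dots=\mathfrak n^nN=0 .$$
Thus $\mathfrak fC'\subset\mathfrak n^n$ for all $n$, and Krull's intersection theorem gives $\mathfrak f\mathcal O_{X',x'}=0$. ∎

**2.4. Theorem.** *Every point $x$ in the target of a map $f\colon Y\to X$ of quasi-compact rigid analytic varieties lies in an admissible affinoid $U$ such that $f^{-1}(U)\to U$ admits a universal flatificator at $x$.*

*Proof.* Choose an admissible affinoid $X_0$ containing $x$ and a finite admissible affinoid covering $\{Y_l\}$ of $Y$. Since $X$ is separated, each $Y_l\times_XX_0$ is closed in $Y_l\times X_0$, hence affinoid. Their disjoint union $Y^*$ is affinoid too. The map $Y^*\to f^{-1}(X_0)$ is surjective and induces isomorphisms on local rings, and this remains true after any base change. So we may replace $f$ by $Y^*\to X_0$, and assume that $X$ and $Y$ are affinoid.

Take $U=\operatorname{Sp}C$ and $\mathfrak f$ as in **(1.4)** and **(1.5)**, and put $Z=\operatorname{Sp}(C/\mathfrak f)$. It contains $x$, because $\mathfrak f\subset\mathfrak mC$. Let $\pi\colon X'\to U$ be any map, possibly the identity, and let $x'\in\pi^{-1}(x)$. We check the two conditions of **(2.1)** for $\pi^{-1}(Z)$.

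Condition (1) is **(2.3.i)**, applied to $\pi^{-1}(Z)\to U$ at each of its points. For (2), let $V\subset X'$ be a locally closed subvariety through $x'$ such that $Y\times_XV\to V$ is flat at $x'$. Applying **(2.3.ii)** to $V\to U$ gives $\mathfrak f\mathcal O_{V,x'}=0$. This says that $V\subset\pi^{-1}(Z)$ at $x'$. ∎

*Remark.* In the affinoid case, **(1.3)** gives $D/\mathfrak fD\cong c_0(C/\mathfrak f)$. So over the flatificator the algebra of $Y$ is even topologically free.

Openness of flatness follows as in [**16**, (3.8)].

**2.5. Corollary.** *Let $f\colon Y\to X$ be a map of rigid analytic varieties and let $y\in Y$. If $\mathcal O_{X,f(y)}\to\mathcal O_{Y,y}$ is flat, then $f$ is flat on an affinoid neighbourhood of $y$.*

*Proof.* We may assume that $Y=\operatorname{Sp}B$ and $X=\operatorname{Sp}A$. Put $x=f(y)$. By (C) and (D), the points of $f^{-1}(x)$ where flatness fails form the support of the finite $B$-module
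$$\operatorname{Tor}^A_1(k,B)=\ker(\mathfrak m\otimes_AB\to B).$$
After shrinking $Y$ around $y$ to avoid this Zariski-closed set, $f$ is flat at $x$. By **(2.3.ii)**, the coefficient ideal then vanishes on an affinoid neighbourhood $U'$ of $x$. By **(2.3.i)**, $f^{-1}(U')\to U'$ is flat. ∎

## 3. THE FIBRE LEMMA

**3.1. Definition.** Let $f\colon Y\to X$ be a map, and let $\pi\colon\tilde X\to W$ be the blowing up of an admissible affinoid $W\subset X$ along an ideal $\mathfrak a$; see [**15**]. Locally on $\tilde X$, the ideal $\mathfrak a\mathcal O_{\tilde X}$ is generated by a non-zero-divisor $t$.

The *strict transform* $\tilde f\colon\tilde Y\to\tilde X$ is obtained by blowing up $f^{-1}(W)$ along $\mathfrak a$. Equivalently, $\tilde Y$ is the closed subvariety of $Y\times_X\tilde X$ defined by the functions killed by a power of $t$, since this subvariety has the universal property of that blowing up.

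If $\pi(\tilde x)=x$, we therefore have a closed immersion
$$\tilde f^{-1}(\tilde x)\hookrightarrow f^{-1}(x)\otimes_{k(x)}k(\tilde x),$$
where $k(\cdot)$ denotes the residue field. When $K$ is algebraically closed, its target is just $f^{-1}(x)$. We say that *the fibre drops* at $\tilde x$ if this immersion is not an isomorphism.

**3.2. Lemma.** *In the situation of **(1.4)** and **(1.5)**, let $C\to C'$ be a morphism of affinoid algebras such that $\mathfrak fC'=tC'$ for a non-zero-divisor $t$. Let $x'\in\operatorname{Sp}C'$ lie above $x$. Then some $b\in D\widehat\otimes_CC'$ satisfies $tb=0$ and has non-zero restriction to the fibre over $x'$.*

*Proof.* Apply **(1.2.i)** to multiplication by $t$, as a map from $C'$ onto the closed ideal $tC'$. It shows that the image in $c_0(C')$ of each $h\in H$ has the form $th'$ with $h'\in c_0(C')$.

The coordinates of the elements $th'$ generate $tC'$, and $t$ is a non-zero-divisor. So the coordinates of the elements $h'$ generate the unit ideal. Choose $h$ such that some coordinate of $h'$ does not vanish at $x'$, and put $b=\sum_ih'_ie_i$.

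Then $tb$ is the image of $\varphi(h)=0$. The algebra of the fibre over $x'$ is $(B/\mathfrak mB)\otimes_kk(x')\cong c_0(k(x'))$. In it, $b$ becomes the non-zero family $(h'_i(x'))_i$. ∎

**3.3. Theorem (Fibre Lemma).** *Let $f\colon Y\to X$ be a map of quasi-compact rigid analytic varieties. Let $Z$ be a closed subvariety of an admissible affinoid $W\subset X$, and suppose that $Z$ is a flatificator of $f$ at $x$. Then, for the blowing up of $W$ with centre $Z$, the fibre drops at every point $\tilde x$ above $x$.*

*Proof.* Strict transforms commute with restriction to admissible opens. So, as in **(2.4)**, we may assume that $X$ and $Y$ are affinoid. By uniqueness of flatificators, $Z$ is defined near $x$ by the coefficient ideal $\mathfrak f$. Hence **(3.2)** applies to a small affinoid neighbourhood $\operatorname{Sp}C'$ of $\tilde x$, with $t$ an equation of the exceptional divisor. The resulting function $b$ vanishes on $\tilde Y$, but not on the fibre of $Y\times_X\tilde X$ over $\tilde x$. ∎

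**3.4. Theorem.** *Let $f\colon Y\to X$ be a map of quasi-compact rigid analytic varieties, with $X$ reduced, and suppose that $f$ is not flat at $x\in X$. There are an admissible affinoid $U$ and a nowhere dense closed subvariety $F\subset U$ containing $x$ such that $f^{-1}(F)\to F$ is flat and the blowing up of $U$ with centre $F$ has the following property. At every $\tilde x$ above $x$, either the fibre drops or $\tilde f$ is flat at $\tilde x$.*

*If $\mathcal O_{X,x}$ is a domain, the fibre drops at every such $\tilde x$.*

*Proof.* Reduce to the affinoid case as before, and take $U=\operatorname{Sp}C$ and $\mathfrak f$ as in **(1.4)** and **(1.5)**. Let $F$ be defined by
$$\mathfrak a=\mathfrak f+\operatorname{Ann}_C(\mathfrak f).$$
By **(2.3.i)**, $f^{-1}(F)\to F$ is flat, and $\mathfrak f\mathcal O_{X,x}\ne0$. The latter implies $\operatorname{Ann}_C(\mathfrak f)\subset\mathfrak mC$, so $x\in F$.

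If $\mathfrak f$ lies in a minimal prime $\mathfrak p$ of $C$, then it vanishes in the field $C_{\mathfrak p}$, and so $\operatorname{Ann}_C(\mathfrak f)\not\subset\mathfrak p$. Thus $\mathfrak a$ lies in no minimal prime, and $F$ is nowhere dense in $U$.

By Nakayama's lemma, the invertible ideal $\mathfrak a\mathcal O_{\tilde X,\tilde x}$ has a generator $t$ that comes from $\mathfrak f$ or from $\operatorname{Ann}_C(\mathfrak f)$.

*Case 1: $t\in\mathfrak f$.* Then $t$ also generates $\mathfrak f\mathcal O_{\tilde X}$ near $\tilde x$, and the fibre drops by **(3.2)**.

*Case 2: $t\mathfrak f=0$.* Since $t$ is a non-zero-divisor, $\mathfrak f\mathcal O_{\tilde X,\tilde x}=0$. By **(2.3.i)**, $Y\times_X\tilde X\to\tilde X$ is flat at $\tilde x$. Hence $t$ is a non-zero-divisor in the local rings of $Y\times_X\tilde X$ at points above $\tilde x$. These are therefore also the local rings of $\tilde Y$, and $\tilde f$ is flat at $\tilde x$.

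If $\mathcal O_{X,x}$ is a domain, then $\operatorname{Ann}_C(\mathfrak f)$ maps to zero in it, so Case 2 cannot occur. ∎

**3.5. Example.** The alternative that $\tilde f$ is flat, which is absent from [**16**, (5.3)], cannot be omitted. Let $X=\operatorname{Sp}K\langle T_1,T_2\rangle/(T_1T_2)$, let $f$ be the inclusion of the disc $Y=\{T_2=0\}$, and let $x$ be the origin. Then $X$ is reduced, $f$ is not flat at $x$, and $f^{-1}(x)$ is a reduced point.

Let $U$ be any affinoid neighbourhood of $x$, and let $F$ be any nowhere dense closed subvariety of $U$. Then $F$ is finite, so $f^{-1}(F)$ is a Cartier divisor on the smooth curve $Y\cap U$. Hence $\tilde Y=Y\cap U$. Let $\tilde x$ be the image of the origin under $\tilde f$. Then $\tilde f^{-1}(\tilde x)$ is a non-empty closed subvariety of a reduced point, so the fibre does not drop at $\tilde x$.
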